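\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\setlist[enumerate]{label=\rm(\roman*),leftmargin=*}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\let\subset\subseteq
\let\eps\varepsilon
\newcommand{\Gr}{\mathcal{G}^{(r)}(n,p)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tpl}[1]{\mathbf{#1}}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\Pres}{P_{\mathrm{res}}}
\newcommand{\Pext}{P_{\mathrm{ext}}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\out}{out}

\title{Finding tight Hamilton cycles in random hypergraphs down to the absorption threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

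\begin{document}

\begin{abstract}
Let $r\ge3$ and $\ell=\log n/\log\log n$. We give a deterministic $O(n^r)$-time algorithm which a.a.s.\ finds a tight Hamilton cycle in the random $r$-uniform hypergraph with edge probability $p\ge C\ell^2/n$. The best previous bound, due to Allen, Koch, Parczyk and Person, was $p\ge C\log^3n/n$.

Dudek and Frieze asked for an algorithm working at the existence threshold $e/n$. We show that there is a barrier at $\ell^2/n$. This is the threshold, up to a constant factor, for containing a tight cycle which absorbs typical small sets of vertices by small modifications. Moreover, for $p\le c\ell^2/n$ the tight Hamilton cycles fall into clusters of diameter $o(n)$, and neither stable algorithms nor polynomials of degree $n^{1-\eps}$ can find one.
\end{abstract}
\maketitle

\section{Introduction}

Deciding whether a graph has a Hamilton cycle is NP-complete~\cite{Karp}, but on random inputs the problem is easy. Bollob\'as, Fenner and Frieze~\cite{BFF} gave a deterministic polynomial time algorithm which finds a Hamilton cycle in the binomial random graph essentially as soon as there is one. For graphs, then, existence and efficient construction have the same threshold.

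We study the corresponding question for hypergraphs. Let $\Gr$ be the hypergraph on $[n]$ in which the $r$-sets are edges independently with probability $p$. A \emph{tight cycle} is given by a cyclic order of its vertices, its edges being all sets of $r$ consecutive vertices. It is a \emph{tight Hamilton cycle} if it uses every vertex. Dudek and Frieze~\cite{DF} proved that $e/n$ is the sharp threshold for the existence of such a cycle when $r\ge4$, and Narayanan and Schacht~\cite{NaS} settled the case $r=3$. Both proofs rest on second moment calculations and give no way of finding the cycle. Dudek and Frieze asked for an algorithm; see also~\cite[Section~8.3]{Frieze}.

\subsection{Main results}
Throughout the paper $r\ge3$ is fixed and
\[
\ell:=\frac{\log n}{\log\log n}.
\]

\begin{theorem}\label{thm:main}
For every $r\ge3$ there are a constant $C$ and a deterministic $O(n^r)$-time algorithm which, given $p\ge C\ell^2/n$ and a sample of $\Gr$, a.a.s.\ returns a tight Hamilton cycle.
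\end{theorem}

There are three earlier algorithms. Allen, B\"ottcher, Kohayakawa and Person~\cite{ABKP} handled $p\ge n^{-1+\eps}$ in randomised polynomial time, and Nenadov and \v{S}kori\'c~\cite{NeS} handled $p\ge C\log^8n/n$ in randomised quasipolynomial time. The strongest result is that of Allen, Koch, Parczyk and Person~\cite{AKPP}, who proved the statement of Theorem~\ref{thm:main} for $p\ge C\log^3n/n$. We gain a factor of $\log n\,(\log\log n)^2$ and keep their running time.

All these algorithms, and ours, use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Our second result shows that the bound in Theorem~\ref{thm:main} is where absorption by small modifications ceases to be possible. For $0<\gamma\le1/3$, call a tight cycle $P$ in a hypergraph $G$ on $[n]$ \emph{$\gamma$-absorbing} if $n/\log n\le|V(P)|\le n/2$ and, for at least half of the $\lfloor\sqrt n\rfloor$-sets $X\subset[n]$, some tight cycle in $G$ has vertex set $V(P)\cup X$ and at most $n^{1-\gamma}$ edges outside $P$. Nothing is assumed about how the modifications are made.

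\begin{theorem}\label{thm:absorb}
For $r\ge3$ and $0<\gamma\le1/3$ there are $c,C>0$ such that a.a.s.\ $\Gr$ contains a $\gamma$-absorbing cycle if $p\ge C\ell^2/n$, and contains none if $p\le c\ell^2/n$.
\end{theorem}

The obstruction behind Theorem~\ref{thm:absorb} also applies to algorithms of a quite different kind. Call two tight Hamilton cycles of $G$ adjacent if each has at most $n^{1-\gamma}$ edges outside the other. The components of the resulting graph are the \emph{$\gamma$-clusters}. Let $G\sim\Gr$, and obtain $G'$ from $G$ by resampling each $r$-set independently with probability $\log^2n/n$. An algorithm $\cA$ which outputs a family of $r$-sets is \emph{$\gamma$-stable} if a.a.s.\ $|\cA(G)\sd\cA(G')|\le n^{1-\gamma}$. Its running time is unrestricted, and if it is randomised then both runs use the same random bits.

\begin{theorem}\label{thm:hard}
For $r\ge3$ and $0<\gamma\le1/3$ there are $c,B>0$ such that the following hold for $G\sim\Gr$ with $p\le c\ell^2/n$ and $n$ large.
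\begin{enumerate}
\item\label{hard:cluster} With probability at least $1-2e^{-n/\ell}$, any two tight Hamilton cycles in the same $\gamma$-cluster share all but at most $Bn/\ell$ of their edges.
\item\label{hard:stable} Every $\gamma$-stable algorithm a.a.s.\ fails to output a tight Hamilton cycle of $G$.
\item\label{hard:degree} Let $f=(f_e)$, indexed by the $r$-sets, be a vector of real polynomials of degree at most $n^{1-2\gamma}$ in the edge indicators, with $\EE\|f(G)\|_2^2=O(n)$. Then a.a.s.\ $G$ has no tight Hamilton cycle $H$ such that, with at most $n^{1-2\gamma}$ exceptions, $f_e(G)\ge2/3$ for $e\in H$ and $f_e(G)\le1/3$ for $e\notin H$.
\end{enumerate}
\end{theorem}

For stable and low-degree algorithms, the question of Dudek and Frieze on tight cycles therefore has a negative answer. We do not prove this for all polynomial time algorithms, which would imply $\mathrm{P}\ne\mathrm{NP}$.

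Our algorithm follows the reservoir scheme of~\cite{ABKP,AKPP}, and we take the exposure hypergraph from these papers. The absorber, with its spike path, is that of~\cite{AKPP}, which builds on work of Montgomery~\cite{Mont} and on~\cite{NeS}. The main new ingredient is a covering procedure for which a reservoir of size $O(1/p)$ suffices. Theorem~\ref{thm:hard} belongs to the overlap gap approach of Gamarnik and Sudan~\cite{GS}. We select solutions along a path in the manner of Wein~\cite{Wein}, use the noise stability of polynomials as Gamarnik, Jagannath and Wein~\cite{GJW} do, and use the positive correlation along a reversible Markov chain observed by Huang and Sellke~\cite{HS}.

\smallskip
\paragraph{\bf Organisation.}
Section~\ref{sec:overview} fixes notation and outlines the algorithm. In Section~\ref{sec:key} we state the Reservoir Lemma and the Covering Lemma and deduce Theorem~\ref{thm:main}. These lemmas are proved in Sections~\ref{sec:res} and~\ref{sec:cover}. In Section~\ref{sec:lower} we derive Theorems~\ref{thm:absorb} and~\ref{thm:hard} from a third lemma, the Chain Lemma, whose proof is in Section~\ref{sec:chain}.

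\section{An informal algorithm overview}\label{sec:overview}

\subsection{Notation and inequalities}
We write $d:=pn$, use natural logarithms and assume that $n$ is large. Hypergraphs are identified with their edge sets. For an $(r-1)$-set $f$, we let $\deg(f,X)$ be the number of $x\in X$ with $f\cup\{x\}\in G$. Running times refer to a random access machine which is given $G$ as an array.

A \emph{tuple} is a sequence of $r-1$ distinct vertices. A \emph{tight path} is a sequence of at least $r-1$ distinct vertices in which any $r$ consecutive ones form an edge. Its first and last tuples are its \emph{start} and its \emph{end}. We denote concatenation by juxtaposition and the reverse of $P$ by $\rev{P}$. We write $\tpl x\sim\tpl y$ if $\rev{\tpl x}\tpl y$ is a tight path. This relation is symmetric. A \emph{spike path} is a sequence of disjoint tuples in which consecutive tuples are related by $\sim$.

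If $Z$ is binomial or hypergeometric with mean $\mu$, then (see~\cite[Section~2.1]{JLR})
\begin{equation}\label{eq:chernoff}
\PP[|Z-\mu|\ge\alpha\mu]\le2e^{-\alpha^2\mu/3}\quad(0<\alpha\le1),
\qquad
\PP[Z\ge z]\le e^{-z}\quad(z\ge7\mu).
\end{equation}
We write $\|\cdot\|$ for the Euclidean norm and its operator norm, and $\mathbf J$ for an all-ones matrix. We need the following case of a result of Lei and Rinaldo~\cite[Theorem~5.2]{LR}. For every $a>0$ there is $B$ such that, if $Np\ge\log N$, the adjacency matrix $A$ of the random graph $\mathcal G(N,p)$ satisfies
\begin{equation}\label{eq:spectral}
\PP\big[\|A-\EE A\|>B\sqrt{Np}\,\big]\le N^{-a}.
\end{equation}

\subsection{Overview of the algorithm}
We first build a tight path $\Pres$ containing a \emph{reservoir} $R$, any subset of which can be removed from the path without changing its start or end. We then extend the path through all remaining vertices and close it, borrowing vertices of $R$ when necessary. Finally we remove the borrowed vertices from $\Pres$.

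Each reservoir vertex needs an absorber with $O(\ell^2)$ vertices, so we can afford $|R|$ of order $n/\ell^2$. In~\cite{AKPP} the reservoir has order $p^{-1}\log n$, which ensures that the end of the path can always be extended into $R$. Our reservoir has order $p^{-1}$ only. Thus a constant proportion of the tuples are dead ends, and a greedy extension would soon get stuck.

We therefore look ahead. We accept a new vertex only after finding a large tree of continuations through $R$, and we search this tree level by level for the next uncovered vertex. When $j$ vertices remain, the expected number of reservoir vertices spent on the next one is exponentially small in $pj$ if $pj$ is large, and is $O(\log(1/pj))$ if $pj$ is small. These costs sum to $O(1/p)$.

\section{Two key lemmas and the proof of Theorem~\ref{thm:main}}\label{sec:key}

\subsection{Two key lemmas}
Fix disjoint sets $S_0,S_1,S_2,S_3\subset[n]$ of size $m:=\lfloor n/(10r)\rfloor$, and put $S:=S_0\cup S_1\cup S_2$. In both lemmas $G\sim\Gr$.

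\begin{lemma}[Reservoir Lemma]\label{lem:res}
There are $C\ge1$ and a deterministic $O(n^r)$-time algorithm which examines only $r$-subsets of $S\cup S_3$ with at most one vertex in $S_3$, and which for $C\ell^2\le d\le\log^4n$ a.a.s.\ finds a tight path $\Pres$ in $S\cup S_3$ with the following properties.
\begin{enumerate}
\item Its start and end lie in $S$, and $R:=V(\Pres)\cap S_3$ has size $3\lceil100/p\rceil$.
\item For every $R'\subset R$ one can find in time $O(n)$ a tight path on $V(\Pres)\setminus R'$ with the same start and end, whose edge set differs from that of $\Pres$ in $O(\ell^2|R'|)$ edges.
\end{enumerate}
\end{lemma}

\begin{lemma}[Covering Lemma]\label{lem:cover}
Let $\ell^2\le d\le\log^4n$. Let the tuples $\tpl u,\tpl v$ and the sets $R,L$ be pairwise disjoint, with $|R|=3\lceil100/p\rceil$ and $|L|\ge n/2$, and let $X\subset L$. There is a deterministic $O(n^r)$-time algorithm which examines only $r$-subsets of $\tpl u\cup\tpl v\cup R\cup L$ and, with probability $1-o(1)$ uniformly in these data, finds a tight path with start $\tpl v$ and end $\tpl u$ whose other vertices form a set $X\cup\{y,y'\}\cup R'$. Here $y,y'\in L$ do not depend on $X$, and $R'\subset R$ has size $O((|X|+1)\log n)$.
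\end{lemma}

Theorem~\ref{thm:main} needs only $X=L$. The general case is used for Theorem~\ref{thm:absorb}.

\subsection{Proof of Theorem~\ref{thm:main}}
If $d>\log^4n$ we run the algorithm of~\cite[Theorem~1]{AKPP}, which is deterministic, takes time $O(n^r)$ and a.a.s.\ succeeds whenever $d$ is at least a large constant times $\log^3n$. So assume that $C\ell^2\le d\le\log^4n$.

\subsubsection*{Step 1: constructing $\Pres$}
Apply Lemma~\ref{lem:res}, and let $L_0:=[n]\setminus(S\cup S_3)$.

\subsubsection*{Step 2: covering $S$}
To extend a path into a set $T$, we test the $r$-sets formed by its end and an unused vertex of $T$, and append the first vertex which gives an edge. Extend $\Pres$ by $r-1$ vertices of $L_0$ in each direction. Then, while part of $S$ is uncovered, try once to extend the path into $S$, and in either case extend it by $r-1$ further vertices of $L_0$. Give up if the path exceeds $n/3$ vertices.

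Every tested $r$-set meets $L_0$, so it was not examined in Step~1. It also contains the oldest vertex of the current end, and once the path has moved on this vertex occurs in no further test. So no $r$-set is tested twice. At least $n/2$ vertices of $L_0$ are always unused, so each extension into $L_0$ fails with probability at most $e^{-d/2}=o(1/n)$. While $j$ vertices of $S$ are uncovered, the expected number of unsuccessful tries is at most $1/((1-p)^{-j}-1)\le1/(pj)$. The sum over $j$ is $O(p^{-1}\log n)=o(n)$. Hence a.a.s.\ we obtain, in time $O(n^2)$, a tight path $\Pext$ which covers $S$ and has at most $r|S|+o(n)\le n/3$ vertices.

\subsubsection*{Step 3: covering the rest and closing the cycle}
Let $\tpl u$ and $\tpl v$ be the start and end of $\Pext$, and let $L:=[n]\setminus V(\Pext)$. Every $r$-set examined so far has a vertex outside $\tpl u\cup\tpl v\cup R\cup L$. We may therefore condition on Steps~1 and~2 and apply Lemma~\ref{lem:cover} with $X=L$. Remove the resulting set $R'$ from the part $\Pres$ of $\Pext$. The two paths now form a tight Hamilton cycle. \qed

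\section{Proof of the Reservoir Lemma}\label{sec:res}

\subsection{Preliminaries}
Put $D:=pm$, $\eps:=1/(100r)$ and $\delta:=\eps/(240r^2)$. For an $(r-1)$-set $f\subset S\cup S_3$, call $(f,i)$ \emph{relevant} if $f\subset S$ and $i\le3$, or if $|f\cap S_3|=1$ and $i\le2$. For an $(r-2)$-set $w\subset S$, let $A_w$ be the $S\times S$ matrix whose $(x,z)$ entry is $1$ if $w\cup\{x,z\}\in G$ and $0$ otherwise. We claim that for some $B=B(r)$ the following hold a.a.s.
\begin{enumerate}[label=\bf G\arabic*]
\item\label{G1} $|\deg(f,S_i)-D|\le\eps D/3$ for every relevant $(f,i)$.
\item\label{G2} $\|A_w-p\mathbf J\|\le B\sqrt D$ for every $w$.
\item\label{G3} If $|X|\le\delta n$, then fewer than $B/p$ sets $f$ have $\deg(f,X)\ge\eps D/3$.
\end{enumerate}
Since $D\gg\log n$, property~\ref{G1} follows from~\eqref{eq:chernoff}. Property~\ref{G2} follows from~\eqref{eq:spectral}, as $\|\EE A_w-p\mathbf J\|=O(p\sqrt n)$. For~\ref{G3}, fix $X$ and $b:=\lceil B/p\rceil$ sets $f$. The number of edges of the form $f\cup\{x\}$ with $x\in X$ is binomial with mean at most $\delta bd$. If all $b$ sets have large degree, it is at least $b\eps D/(3r)\ge7\delta bd$. So~\ref{G3} fails with probability at most $2^nn^{rb}e^{-b\eps D/(3r)}$. This is $o(1)$ for large $B$, because $D\gg\log n$ and $bD\ge Bm$.

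From now on we assume \ref{G1}--\ref{G3} and argue deterministically. The algorithm begins by listing the neighbours of $f$ in $S_i$ for all relevant $(f,i)$, in time $O(n^r)$.

\subsection{Connecting two tuples}
Let $t:=\lceil r\ell\rceil$.

\begin{lemma}[Connecting Lemma]\label{lem:connect}
Let $U\subset S$ be such that $\deg(f,U\cap S_i)\ge(1-\eps)D$ for all $(r-1)$-sets $f\subset U$ and all $i\le2$. Given disjoint tuples $\tpl x,\tpl y$ in $U$, each of the following can be found inside $U$ in time $O(\ell n^{r-1})$:
\begin{enumerate}
\item a tight path on $(2t+1)(r-1)$ vertices with start $\tpl x$ and end $\rev{\tpl y}$;
\item a spike path $\tpl x=\tpl x_1\sim\dots\sim\tpl x_t\sim\tpl v\sim\tpl y_t\sim\dots\sim\tpl y_1=\tpl y$.
\end{enumerate}
\end{lemma}

Appending a vertex to a path replaces one coordinate of its end by a neighbour in an expander. As in the analysis of the zig-zag product~\cite{RVW}, we compare this with replacing the coordinate by a uniformly random vertex.

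\begin{proof}
We maintain a family $\cF$ of tuples in $U$, all lying in one box $S_{i_1}\times\dots\times S_{i_{r-1}}$. With each tuple we store, by pointers, one list of the vertices through which it was reached. Initially $\cF=\{\tpl x\}$.

A \emph{step into $S_j$} replaces $\cF$ by a family $\cF'$ as follows. Write a member of $\cF$ as $(x,w)$, where $w$ has $r-2$ entries. A vertex $z\in U\cap S_j$ is \emph{allowed} for $(x,w)$ if $w\cup\{x,z\}\in G$ and $z$ lies neither in the stored list nor in $\tpl x\cup\tpl y$. The lists will have length $O(\ell)=o(D)$, so at least $(1-2\eps)D$ vertices are allowed. For each $w$, go through the tuples $(x,w)\in\cF$ and put $(w,z)$ into $\cF'$ for all allowed $z$. If at least $(1-3\eps)m$ vertices $z$ have been found, declare $w$ \emph{full} and move to the next $w$.

Suppose that $a$ tuples $(x,w)$ have been processed and $w$ is not yet full. Counting the edges to the vertices found so far, \ref{G2} gives
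\[
(1-2\eps)Da\le(1-3\eps)Da+B\sqrt{Dam}.
\]
Hence $a=O(m/D)$. Each tuple takes time $O(D)$ by~\ref{G1}, so a step takes time $O(n^{r-1})$.

To bound the size of the families we follow a probability vector $\mu$, indexed by the box and supported on $\cF$. If $w$ is full, spread the total mass of the tuples $(x,w)$ evenly over the tuples $(w,z)\in\cF'$. Otherwise spread the mass of each $(x,w)$ evenly over its allowed extensions. The new vector $\mu'$ is supported on $\cF'$, and entrywise
\[
\mu'\le(1-3\eps)^{-1}M\mu .
\]
Here $M$ is a nonnegative matrix with one $m\times m$ block for each $w$, mapping the coordinates $(x,w)$ to the coordinates $(w,z)$. The block is $\mathbf J/m$ if $w$ is full or has a repeated entry, and is the $S_j\times S_{i_1}$ submatrix of $A_w/D$ otherwise. Let $\bar M$ have all blocks equal to $\mathbf J/m$. Then $\|\bar M\|=1$, and $\|M-\bar M\|\le B/\sqrt D$ by~\ref{G2}.

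A \emph{round} consists of $r-1$ steps into the same set. The product of the $r-1$ matrices $\bar M$ in a round maps every probability vector to the uniform one, whose norm is $N^{-1/2}$ for $N:=m^{r-1}$. The product of the matrices $M$ differs from it by at most $rB/\sqrt D$ in norm. As $(1-3\eps)^{-(r-1)}\le1.1$ and $D\gg\log n$, a round turns $\mu$ into a vector of norm at most
\[
1.1N^{-1/2}+(\log n)^{-1/2}\|\mu\|.
\]
After $t$ rounds the norm is at most $1.2N^{-1/2}+n^{-r/2}\le1.3N^{-1/2}$. By the Cauchy--Schwarz inequality, the family then has at least $N/1.69>N/2$ members.

Starting from $\tpl x$, perform $t-1$ rounds into $S_1$ and one into $S_0$. Starting from $\tpl y$, perform $t-1$ rounds into $S_2$ and one into $S_0$. Both final families fill more than half of $S_0^{r-1}$, so a member of the first is the reverse of a member of the second. The two stored paths are otherwise disjoint, and together they give~(i). For~(ii), reverse all tuples before each round. This does not affect norms, and the stored lists are now spike paths. A common member $\tpl v$ of the two final families gives~(ii).
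\end{proof}

\subsection{The absorber}
An \emph{absorber} with start $\tpl u$, end $\tpl v$ and reservoir vertex $a$ consists of tight paths $\tpl u\,a\,\tpl x_1$ and $\tpl u\,\tpl y_1$, a spike path
\[
\tpl x_1\sim\dots\sim\tpl x_t\sim\tpl v\sim\tpl y_t\sim\dots\sim\tpl y_1,
\]
and, for each $i\le t$, a tight path $P_i$ on $(2t+1)(r-1)$ vertices with start $\tpl x_i$ and end $\rev{\tpl y_i}$. These pieces are disjoint except as indicated, and they have at most $3rt^2$ vertices in total. Both
\[
\tpl u\,a\,P_1\rev{P_2}P_3\rev{P_4}\cdots\tpl v
\qquad\text{and}\qquad
\tpl u\,\rev{P_1}P_2\rev{P_3}P_4\cdots\tpl v
\]
are tight paths. The first uses every vertex of the absorber, and the second omits just $a$.

\subsection{Proof of Lemma~\ref{lem:res}}
We maintain a sequence of absorbers, each starting with the end of the previous one, and a growing set $X$ of forbidden vertices. Initially both are empty. Call $f$ \emph{spoilt} if $\deg(f,X\cap S_i)\ge\eps D/3$ for some relevant $(f,i)$. Repeat the following until the sequence has $3\lceil100/p\rceil$ members.
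\begin{enumerate}[label=\rm(\arabic*)]
\item While some spoilt set is not contained in $X$, add its vertices to $X$.
\item While the end of the last absorber is spoilt, delete that absorber from the sequence.
\item Let $\tpl u$ be the end of the last absorber, or any tuple in $S\setminus X$ if there is none. Build an absorber with start $\tpl u$, reservoir vertex in $S_3\setminus X$ and all further vertices in $S\setminus X$. Append it to the sequence and add its vertices to $X$.
\end{enumerate}

As long as $|X|\le\delta n$, there are fewer than $B/p$ spoilt sets by~\ref{G3}. Spoilt sets stay spoilt, and different absorbers have different ends. So fewer than $B/p$ absorbers have been deleted, at most $(301+B)/p$ have been built, and
\[
|X|\le3rt^2(301+B)/p+rB/p\le\delta n/2
\]
if $C$ is large. A single addition to $X$ has $O(\ell^2)$ vertices, so these bounds hold throughout.

We check that~(3) can be carried out. Take $C$ so large that also $3rt^2\le\eps D/3$. If $(f,i)$ is relevant and $f$ is not spoilt, then by~\ref{G1} the set $f$ has at least $(1-\eps)D$ neighbours in $S_i$ outside $X$ and outside the absorber under construction. The tuple $\tpl u$ is not spoilt, and by~(1) neither is any set with a vertex outside $X$. So we can choose $a$, and then $\tpl x_1$ and $\tpl y_1$ in $S_0$, greedily. The spike path and $P_1,\dots,P_t$ are found in turn by Lemma~\ref{lem:connect}. Each time, $U$ consists of the two tuples to be joined and the unused vertices of $S\setminus X$.

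The paths through the reservoir vertices of the final absorbers combine to the required path $\Pres$. We apply Lemma~\ref{lem:connect} $O(\ell/p)$ times, at total cost $O(\ell^2n^{r-1}/p)=O(n^r)$. Updating the numbers $\deg(f,X\cap S_i)$ costs $O(n^{r-1})$ for each vertex added to $X$. Only relevant pairs are ever examined. \qed

\section{Proof of the Covering Lemma}\label{sec:cover}

\subsection{The procedure}
Split $R$ into sets $R_1,R_2,R_3$ of size $\lceil100/p\rceil$. We generate tight paths starting with $\tpl v$ or $\rev{\tpl u}$. The \emph{exposure hypergraph} $\cE$ consists of the ends, viewed as sets, of all paths generated so far. Initially $\cE=\{\tpl u,\tpl v\}$.

Let $Q$ be a generated path with end $f$. A vertex $z$ is \emph{blocked} for $Q$ if some member of $\cE$ contains $z$ and meets $f$. To \emph{probe $Q$ into $T$}, we test $f\cup\{z\}$ for all unblocked $z\in T\setminus V(Q)$. Each edge found generates a \emph{child} $Qz$.

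A \emph{fan of depth $h$ in $R_i$} is a rooted tree of generated paths with exactly $2^j$ nodes on level $j$, for $0\le j\le h$, in which each node other than the root extends its parent by a vertex of $R_i$. In an \emph{attempt} to grow a fan from a given root, we probe all nodes of level $j$ into $R_i$ and keep $2^{j+1}$ of their children, for $j=0,\dots,h-1$. The attempt fails if there are too few children. For $j\ge1$, let $h(j)$ be the least integer with
\[
2^{h(j)}\ge\log^2n\cdot\max\{1,1/(pj)\},
\]
and put $h(0):=h(1)=O(\log n)$.

\subsubsection*{Two initial rounds}
Probe $\rev{\tpl u}$ into $L$, and attempt to grow a fan of depth $h(1)$ in $R_2$ from each child in turn, until this succeeds for some $\rev{\tpl u}y'$. In the same way find $y\in L\setminus\{y'\}$ and a fan of depth $h(1)$ in $R_1$ with root $\tpl vy$. The latter is the first \emph{current fan}, and its root is the \emph{current path}. The choice of $y$ and $y'$ does not involve $X$.

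\subsubsection*{Covering rounds}
Let $U$ consist of the vertices of $X\setminus\{y'\}$ not on the current path, and suppose that $j:=|U|\ge1$. Go through the nodes on levels $0,\dots,h(j)$ of the current fan in order of level. Probe each into $U$, and attempt to grow a fan of depth $h(j-1)$ in $R_1$ from each of its children. The first successful attempt supplies the new current fan and ends the round.

\medskip
Let $\Lambda:=\log^{5r}n$. We give up as soon as
\begin{enumerate}[label=\rm(\alph*)]
\item some vertex lies in more than $\Lambda$ members of $\cE$,
\item a round needs more than $\log^2n$ attempts,
\item a round runs out of paths to try, or
\item the current path has more than $10/p$ vertices in $R_1$.
\end{enumerate}
When $U$ is empty, we join the two fans through $R_3$ as described in Section~\ref{sec:close}.

\subsection{The procedure succeeds}
The end of a child $Qz$ contains $z$ and, since $r\ge3$, meets the end of $Q$. As $z$ was not blocked, this end is new to $\cE$. So distinct generated paths have distinct ends. Similarly, if $f\cup\{z\}$ has been tested from an end other than $f$, then that end blocks $z$. Finally, each path is probed at most once into $R$ and at most once into $L$. It follows that no $r$-set is tested twice, and each test is positive with probability $p$ conditionally on the past. Until we give up, at most $r^2\Lambda$ vertices are blocked in any probe. We show that each of (a)--(d) has probability $o(1)$.

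\subsubsection*{Condition (a)}
By~(b), the total number of probes is
\[
O\Big(\log^2n\sum_{j=0}^n2^{h(j)}\Big)=O\big(\log^4n\,(n+p^{-1}\log n)\big)=O(n\log^4n).
\]
Since $d\le\log^4n$, by~\eqref{eq:chernoff} a.a.s.\ no vertex is appended more than $\log^9n$ times and no probe yields more than $\log^5n$ children. A vertex stays in the end of a path for at most $r-2$ further generations. So it lies in at most $r\log^9n\,(2\log^5n)^{r-2}\le\Lambda$ members of $\cE$.

\subsubsection*{Condition (b)}
A probe into $R_1$ or $R_2$ makes at least $80/p$ tests, so it yields fewer than four children with probability at most $0.01$. If an attempt fails at level $j$, this has happened for at least half of the $2^j$ nodes. Hence, conditionally on the past, an attempt fails with probability at most
\[
\sum_{j\ge0}2^{2^j}\,0.01^{2^j/2}=\sum_{j\ge0}0.2^{2^j}\le\tfrac12 .
\]
So (b) has probability at most $(n+2)2^{-\lfloor\log^2n\rfloor}$.

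\subsubsection*{Condition (c)}
Say that a path \emph{fails} if it is probed into a subset of $L$ and the attempts at all of its children fail. If the probe makes $a$ tests, this has conditional probability at most $(1-p/2)^a$. In the two initial rounds $a\ge n/3$, so they a.a.s.\ succeed.

In the covering round with $|U|=j$, call a node \emph{good} if at least $j/2$ vertices of $U$ are unblocked when its turn comes. A good node fails with conditional probability at most $e^{-pj/4}$. If $j\ge n^{1/3}$, every node is good. Suppose that $j<n^{1/3}$. Each vertex is blocked for at most $r\Lambda^2$ paths, so the number of nodes which are not good is at most $jr\Lambda^2=o(1/(pj))=o(2^{h(j)})$. In both cases, running through all $2^{h(j)+1}-1$ nodes requires the first $2^{h(j)}$ good nodes to fail. This has probability at most $e^{-(\log^2n)/4}=o(1/n)$.

\subsubsection*{Condition (d)}
Let $Y_j$ be the level of the successful node in the round with $|U|=j$, and let $Y_j=0$ if there is none. The current path has at most $\sum_jY_j$ vertices in $R_1$, and $Y_j\le h(1)$. The rounds with $j<n^{1/3}$ therefore contribute $o(1/p)$. For $j\ge n^{1/3}$ and $i\ge1$, conditionally on the earlier rounds,
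\[
\PP[Y_j\ge i]\le e^{-(2^i-1)pj/4}.
\]
So these $Y_j$ are dominated by independent variables with values in $[0,h(1)]$, whose sum has mean at most
\[
\sum_{i\ge1}\sum_{j\ge1}e^{-(2^i-1)pj/4}\le\sum_{i\ge1}\frac4{(2^i-1)p}\le\frac8p
\]
and variance $O(p^{-1}\log n)$. By Chebyshev's inequality, a.a.s.\ (d) does not occur.

\subsection{Connecting the fans}\label{sec:close}
We now have two vertex-disjoint fans, each with at least $1/p$ leaves. Let $s:=\lceil\log n\rceil$. By the degree bound on $\cE$, we can greedily choose $s$ leaves of each fan with pairwise disjoint ends. No $r$-set meeting $R_3$ has been tested. Put $\kappa:=p|R_3|\in[100,101]$, let $k=\Theta(\log n)$ be least with $\kappa^kp^{r-1}\ge1$, and let $q:=k+r-1$.

Consider the sequences $\tpl a\,z_1\cdots z_k\rev{\tpl b}$, where $\tpl a$ and $\tpl b$ are chosen ends of the fans in $R_1$ and $R_2$ respectively, and the $z_i\in R_3$ are distinct. Each has $q$ potential edges, all meeting $R_3$. The number $Z$ of sequences which are tight paths has mean $(1+o(1))s^2\kappa^kp^{r-1}\ge s^2/2$. We show that for every sequence $P$,
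\begin{equation}\label{eq:second}
\sum_{P'}p^{|P'\setminus P|}=O(s),
\end{equation}
where $P'$ ranges over the sequences sharing an edge with $P$. This gives $\operatorname{Var}Z=O(s\,\EE Z)$ and hence $\PP[Z=0]=O(1/s)$.

A \emph{gap} of $P'$ is a maximal interval of edges not in $P$. A gap with $g$ edges accounts for $\max\{0,g-r+1\}$ of the vertices $z_i$ which lie in no shared edge. Give it the weight
\[
\omega(g):=|R_3|^{\max\{0,g-r+1\}}p^g\le p+\kappa^{1+g-q}.
\]
Then $\omega(g)=O(1)$ always. For $g\le q/2$ we have $\omega(g)=O(p)$, since $\kappa^{-k/2}\le p^{(r-1)/2}\le p$. An $(r-1)$-set lies in at most two edges of $P$, so an interval of shared edges is determined by its position in $P'$ and its first $r$ vertices.

If $P'$ has at most one gap, its shared edges form an initial and a final interval, not both empty. As the chosen ends are disjoint, $P'$ coincides with $P$ on these intervals, and there are at most $s$ choices for its pair of ends. Such sequences contribute at most $1+s\sum_{g}(q-g+1)\omega(g)=O(s)$. If $P'$ has $j\ge2$ gaps, then their positions, the shared intervals and the ends can be chosen in $(\log n)^{O(j)}$ ways, and at most one gap is longer than $q/2$. These sequences contribute $\sum_{j\ge2}(\log n)^{O(j)}p^{j-1}=o(1)$. This proves~\eqref{eq:second}.

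Joining the two leaves by such a sequence gives the path in Lemma~\ref{lem:cover}. It uses at most $(|X|+2)h(1)+k$ vertices of $R$.

\subsubsection*{Runtime}
To find the sequence, compute neighbour lists into $R_3$ and enumerate all tight paths consisting of a chosen end $\tpl a$ and at most $k$ vertices of $R_3$. Their expected number is $O(s\kappa^k)=O(sn^{r-1})$, and each takes polylogarithmic time. So a.a.s.\ this takes time $O(n^r)$, and we give up otherwise. The earlier probes take time $O(n^2\log^4n)$ in total. \qed

\section{The Chain Lemma and the proofs of Theorems~\ref{thm:absorb} and~\ref{thm:hard}}\label{sec:lower}

Fix $0<\gamma\le1/3$, and from now on put $k:=n^{1-\gamma}$. Let $\cX$ be a family of at most $n$ subsets of $[n]$. An \emph{$\cX$-chain} is a sequence $H_0,\dots,H_T$ of tight cycles with $T\le\sqrt n$ and $|V(H_0)|\ge n/\log n$ such that, writing $F_t:=H_0\cup\dots\cup H_t$, for each $t\ge1$ we have
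\[
|H_t\setminus F_{t-1}|\le2k\qquad\text{and}\qquad V(H_t)=V(H_0)\cup X_t\ \text{ for some }X_t\in\cX .
\]

\begin{lemma}[Chain Lemma]\label{lem:chain}
There are $c,B>0$, depending only on $r$ and $\gamma$, such that the following holds for every fixed $\cX$ and $p\le c\ell^2/n$. With probability at least $1-2e^{-n/\ell}$, for every $\cX$-chain in $\Gr$ the hypergraph $F_T\setminus H_0$ has at most $n/2$ edges, and these cover at most $Bn/\ell$ vertices.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:absorb}}
For the first statement we may assume by monotonicity that $d=C\ell^2$. Carry out Steps~1 and~2 of the proof of Theorem~\ref{thm:main}. For $X\subset[n]$, carry out Step~3 with $X\cap L$ as the set to be covered. With probability $1-o(1)$ this gives a tight cycle $P_X$ on $V(\Pext)\cup\{y,y'\}\cup X$. By Markov's inequality, a.a.s.\ it does so for $X=\emptyset$ and for at least half of the $\lfloor\sqrt n\rfloor$-sets. Each of these cycles differs from $\Pext$ in $O(\sqrt n\,\ell^2\log n)=o(k)$ edges. So $P_\emptyset$ is $\gamma$-absorbing.

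For the second statement, put $q:=\lfloor\sqrt n\rfloor$ and let $\cX$ consist of $q$ disjoint $q$-sets, chosen uniformly at random and independently of $G$. Suppose that $G$ has a $\gamma$-absorbing cycle $P$. With probability at least $1/3$, by Markov's inequality, $P$ can absorb at least $q/4$ members of $\cX$. By~\eqref{eq:chernoff}, a.a.s.\ every member has at least $q/3$ vertices outside $P$. If both events occur, then $P$ followed by the enlarged cycles is an $\cX$-chain in which $F_T\setminus H_0$ covers at least $q^2/12$ vertices. By Lemma~\ref{lem:chain}, the probability that $P$ exists is at most $8e^{-n/\ell}$. \qed

\subsection{Proof of Theorem~\ref{thm:hard}}
\subsubsection*{Clusters}
Assume the conclusion of Lemma~\ref{lem:chain} for $\cX=\{\emptyset\}$, and let $H_0$ be a tight Hamilton cycle. As long as possible, append a tight Hamilton cycle with between $k$ and $2k$ edges outside the union of the previous ones. By the lemma, this stops at a chain with $T\le n/(2k)$.

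Every $H$ in the cluster of $H_0$ has fewer than $k$ edges outside $F_T$. Otherwise we could append the first cycle on a path from $H_0$ to $H$ which has at least $k$ such edges. So $H\setminus H_0$ covers at most $Bn/\ell+rk$ vertices. Any $j$ edges of a tight cycle cover at least $j$ vertices, and \ref{hard:cluster} follows after increasing $B$.

\subsubsection*{Stable algorithms}
Halve $c$, so that \ref{hard:cluster} holds for edge probabilities up to $2p$. Let $\cA$ be any deterministic algorithm. Call a pair $(G,G')$ \emph{good} if $\cA$ outputs a tight Hamilton cycle of each and the outputs differ in at most $k$ edges. Let $\pi$ be the probability that the resampled pair is good. We show that $\pi=o(1)$, uniformly in $\cA$.

Put $\eta:=\log^2n/n$, $b:=2\lfloor1/(2\eta)\rfloor$, $q:=\lceil5\log\log n\rceil$ and $N:=bq$. Let $G_0\sim\Gr$, and obtain $G_{i+1}$ from $G_i$ by resampling each $r$-set with probability $\eta$. This Markov chain is stationary and reversible. Its transition operator restricted to good pairs is therefore a self-adjoint operator $M$ on $L^2(\Gr)$. As $N$ is even, Jensen's inequality for the spectral measure gives
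\begin{equation}\label{eq:jensen}
\PP[(G_i,G_{i+1})\text{ is good for all }i<N]=\langle1,M^N1\rangle\ge\langle1,M1\rangle^N=\pi^N .
\end{equation}

Each of the $q$ unions $G_{jb}\cup\dots\cup G_{(j+1)b}$ is a binomial random hypergraph with edge probability at most $p(1+b\eta)\le2p$. Suppose that all of them satisfy \ref{hard:cluster} and all pairs are good. Then $\cA(G_0)$ has at most $qBn/\ell=o(n)$ edges outside $G_N$. However, an edge of $G_0$ lies in $G_N$ with probability at most $p+(1-\eta)^N\le2\log^{-4}n$. So the expected number of tight Hamilton cycles of $G_0$ with at least $3n/4$ edges in $G_N$ is at most $d^n2^n(2\log^{-4}n)^{3n/4}\le e^{-n}$. Now~\eqref{eq:jensen} yields $\pi^N\le2qe^{-n/\ell}+e^{-n}$. Since $N=O(n/(\ell\log n))$, we get $\pi\le n^{-\Omega(1)}$.

The resampling operator has eigenvalues $(1-\eta)^j\ge0$, the $j$th eigenspace being spanned by the $p$-biased characters of degree $j$. So if $\cA$ succeeds with probability $\alpha$, it succeeds on both $G$ and $G'$ with probability at least $\alpha^2$. Hence
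\begin{equation}\label{eq:alpha}
\alpha^2\le n^{-\Omega(1)}+\PP\big[\cA\text{ succeeds on $G$ and $G'$, and }|\cA(G)\sd\cA(G')|>k\big].
\end{equation}
By averaging and convexity this also holds for randomised algorithms, which proves \ref{hard:stable}.

\subsubsection*{Polynomials}
Let $\cA(G)$ be a cycle $H$ as in \ref{hard:degree} if there is one, and empty otherwise. Expanding $f$ in characters gives
\[
\EE\|f(G)-f(G')\|^2\le2\eta\,n^{1-2\gamma}\,\EE\|f(G)\|^2=o(k).
\]
If $\cA$ succeeds on both inputs, then $|\cA(G)\sd\cA(G')|\le2n^{1-2\gamma}+9\|f(G)-f(G')\|^2$. So \ref{hard:degree} follows from~\eqref{eq:alpha} and Markov's inequality. \qed

\section{Proof of the Chain Lemma}\label{sec:chain}

\subsection{Idea}
The new parts of $H_t$ must cover exactly the vertices missed by its old edges. We find a set $I$ of vertices, a kind of implicit reservoir, such that the missed set is determined by its intersection with $I$. The size of $I$ is bounded in terms of the cycle rank $\rho$ of the part of $F_T$ where changes take place. A first moment argument shows that all but $O(n/\ell)$ edges of this part lie inside $I$. If $p|I|$ is small, edges inside $I$ give no gain in a second such argument, whereas each independent cycle has to be paid for by $\Omega(\ell)$ other edges. So $\rho=O(n/\ell^2)$. For $d\le c\ell^2$ this keeps $p|I|$ small, and we can proceed by induction along the chain.

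By monotonicity we assume that $d=c\ell^2$. Implicit constants in this section depend only on $r$ and $\gamma$, and $n$ is large in terms of $c$.

\subsection{Preliminaries}
For an $r$-uniform hypergraph $F$, let $\Inc(F)$ be the bipartite graph joining each $e\in F$ to its $(r-1)$-subsets. We call the edges of this graph \emph{incidences}, and call a set of incidences \emph{even} if all its degrees are even. Connectivity and components of $F$ refer to $\Inc(F)$. Let $\beta(F)$ be the cycle rank of $\Inc(F)$. A tight cycle $H$ gives a cycle $\widehat H$ in $\Inc(H)$, which joins each edge to its intersections with its two neighbours.

Adding an edge $e$ to $F$ raises $\beta$ by at most $r-1$. If $F$ is connected and $a\ge1$ of the $(r-1)$-subsets of $e$ are already nodes of $\Inc(F)$, then $\beta$ rises by exactly $a-1$. In this case $e$ brings at most one new vertex, and none if $a\ge2$. Call a connected hypergraph \emph{cyclic} if it has at least as many edges as vertices. Building a connected hypergraph one edge at a time, we see that it is cyclic precisely when at least $r-1$ steps bring no new vertex. So a connected hypergraph containing a cyclic one is cyclic, and one which is not cyclic has $\beta\le r^2$.

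\begin{lemma}\label{lem:parity}
Let $H$ be a tight cycle with more than $2r$ vertices, and let $e_1,\dots,e_r$ be its edges at a vertex $x$, in order. If an even subset of $\Inc(E)$ has the same incidences as $\widehat H$ at $e_1,\dots,e_r$, then these edges lie in a cyclic component of $E$.
\end{lemma}

\begin{proof}
Delete these $2r$ incidences from the even set. The only nodes of odd degree are now $e_1\setminus\{x\}$ and $e_r\setminus\{x\}$, so they are joined by a path avoiding $e_1,\dots,e_r$. If this path passes through $j$ hyperedges, they cover at most $j+r-1$ vertices. Adding $e_1,\dots,e_r$ adds $r$ edges and no vertex other than $x$. The result is cyclic.
\end{proof}

Let $\out_I(E)$ be the number of edges of $E$ not contained in the vertex set $I$.

\begin{lemma}\label{lem:sparse}
With probability at least $1-e^{-n/\ell}$ the following holds. If $|I|\le1/(20rp)$, and $E\subset G$ has maximum vertex degree at most $n^{2/3}$ and only cyclic components, then
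\[
\frac{\beta(E)\log n}{2r^2}+|E|\log2\le2\out_I(E)\log d+\frac{2n}\ell .
\]
\end{lemma}

\begin{proof}
Fix $I$ and put $\omega(E):=n^{\beta(E)/(2r^2)}\,2^{|E|}\,d^{-2\out_I(E)}$. We first bound $\sum_Kp^{|K|}\omega(K)$ over all connected cyclic $K$ on $[n]$ with maximum degree at most $n^{2/3}$.

A connected $K$ with $j$ edges can be described by a first edge, a rooted plane tree with $j$ nodes (at most $4^{j-1}$ choices), and $j-1$ steps. Each step forms a new edge $e$ from its parent by dropping one of $r$ vertices and adding a vertex $v$. It multiplies the weight by $2p$, by $d^{-2}$ if $e\not\subset I$, and by at most $n^{1/(2r)}$ if it raises $\beta$. In the last case, since $r\ge3$, some earlier edge contains $v$ and a vertex of $e\setminus\{v\}$. This leaves at most $r^2n^{2/3}$ choices for $v$. Including the factor $4$, the total weight of the choices in a step is thus at most
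\[
8rp\big(|I|+nd^{-2}+r^2n^{2/3+1/(2r)}\big)\le\tfrac12 .
\]
So the hypergraphs with $j>\log^2n$ contribute $O(n^r2^{-\log^2n})=o(1)$.

Suppose that $j\le\log^2n$. As $K$ is cyclic, it has at most $\log^2n$ vertices, and in at least $r-1$ steps $v$ has occurred before. We can select $r-1$ such steps in $n^{o(1)}$ ways, and each has total weight at most $n^{-1+1/(2r)+o(1)}$. The first edge has total weight at most $n^{r-1+o(1)}$. Altogether,
\[
\sum_Kp^{|K|}\omega(K)\le n^{(r-1)/(2r)+o(1)}\le\sqrt n .
\]

Since $\omega$ is multiplicative over components, the sum of $\omega(E)$ over the hypergraphs $E\subset G$ in the statement has expectation at most $e^{\sqrt n}$. There are at most $(ed)^{n/d}=e^{o(n/\ell)}$ sets $I$. By Markov's inequality, with the required probability $\omega(E)\le e^{2n/\ell}$ for all $I$ and $E$.
\end{proof}

\subsection{The implicit reservoir}
Consider an $\cX$-chain. Let $W$ be the set of vertices covered by $F_T\setminus H_0$, and let $E$ consist of the edges of $F_T$ which meet $W$. Let $E^*$ be the union of the cyclic components of $E$, and put $\rho:=\beta(E^*)$.

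At time $t\ge1$, call an $r$-set \emph{old} if it is in $F_{t-1}$ and \emph{new} otherwise. An \emph{ear} of a tight cycle is a maximal interval of new edges. An ear of $H_t$ with $g$ edges is a tight path $x_1\cdots x_{g+r-1}$. Its \emph{frame} consists of $g$, its start and its end, taken up to reversal. Its \emph{inner vertices} are $x_r,\dots,x_g$, and there are none if $g<r$. Thus a vertex is inner exactly when all $r$ edges of the cycle at that vertex are new.

A \emph{candidate} at time $t$ is a tight cycle $H$ on $V(H_0)\cup X_t$, not necessarily in $G$, such that every edge of $H\setminus H_0$ lies inside $W$ and the ears of $H$ have the same frames as those of $H_t$. In particular $H_t$ is a candidate. Let $U(H)\subset W$ be the set of inner vertices of $H$.

We define sets $\emptyset=I_0\subset I_1\subset\dots\subset I_T=:I$. To obtain $I_t$, start from $I_{t-1}$. While two candidates at time $t$ have different sets $U(H)$ and $U(H')$ which agree on the current set, add a vertex of $U(H)\sd U(H')$, chosen by a fixed rule. Then, among the candidates at time $t$, the set $U(H)\cap I_t$ determines $U(H)$.

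\begin{claim}\label{cl:dim}
$|I|\le3\rho$.
\end{claim}

\begin{proof}
Each vertex added to $I$ comes with a vector $\mathbf 1_{U(H')}-\mathbf 1_{U(H)}\in\mathbb R^W$ which is non-zero at that vertex and zero at all earlier ones. These vectors are linearly independent. It suffices to place them in a space of dimension at most $3\rho$.

For a candidate $H$ at time $t$, let $O(H)$ be the set of incidences of $\widehat H$ at old edges. Its nodes of odd degree are the starts and ends of the ears, so they are the same for all candidates at time $t$. Therefore
\[
\Gamma(H):=O(H)\cup\big(\widehat H_t\setminus O(H_t)\big)
\]
is an even subset of $\Inc(F_T)$. If $x\in V(H_0)\setminus W$, then the $r$ edges of $H$ at $x$ belong to $H_0$. So $H$ contains every edge of $H_0$ which is not inside $W$. An edge of $F_T\setminus E$ belongs to $H_0$, and neither it nor its two neighbours in $H_0$ lie inside $W$. Hence $\widehat H$ and $\widehat H_0$ have the same incidences at such an edge. It follows that $\Gamma(H)\sd\widehat H_0$ is an even subset of $\Inc(E)$. So is $O(H)\sd O(H')$, for any two candidates at the same time.

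For a set $\Gamma$ of incidences, define $\psi(\Gamma)\in\mathbb R^W$ by letting $\psi(\Gamma)_x$ count the incidences of $\Gamma$ at edges $e\in E^*$ with $x\in e$. We show that any two candidates at the same time satisfy
\begin{equation}\label{eq:psi}
\psi(\Gamma(H))-\psi(\Gamma(H'))=\psi(O(H))-\psi(O(H'))=2r\big(\mathbf 1_{U(H')}-\mathbf 1_{U(H)}\big).
\end{equation}
The first equality is clear. For the second, note that $\psi(O(H))_x$ is twice the number of old edges of $H$ at $x$ which lie in $E^*$. Both sides vanish at $x$ unless $x\in V(H_t)$.

Suppose first that $x$ belongs to a frame. Then $x$ is inner in neither cycle, and the frames determine the number of old edges at $x$. Every maximal interval of old edges at $x$ is attached to an ear through a start or end containing $x$. So all old edges of $H$ and $H'$ at $x$ lie in the component of $E$ which contains the edges of $H_t$ at $x$. Both sides of~\eqref{eq:psi} vanish at $x$.

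Suppose next that $x$ belongs to no frame. In each of the two cycles, the edges at $x$ are then all old or all new. If the cycles share an old edge at $x$, all their edges at $x$ are old and lie in one component of $E$, and again both sides vanish. If they do not, and the edges of $H$ at $x$ are old, then these edges lie in $E^*$ by Lemma~\ref{lem:parity} applied to $O(H)\sd O(H')$. The same holds for $H'$. This proves~\eqref{eq:psi}.

Finally, repeatedly delete the nodes of degree at most one from $\Inc(E^*)$. What remains splits into cycle components and paths between nodes of degree at least three. There are at most $3\rho$ of these pieces, and every even subset of $\Inc(E^*)$ is a union of pieces. So for every candidate $H$ at any time, $\psi(\Gamma(H))-\psi(\widehat H_0)$ is a sum of some of the vectors $\psi(\theta\setminus\widehat H_0)-\psi(\theta\cap\widehat H_0)$, where $\theta$ is a piece. Together with~\eqref{eq:psi}, this proves the claim.
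\end{proof}

\subsection{Counting chains}
Call a chain \emph{short} if $|F_T\setminus H_0|\le n$. Let $\sigma$ be the total number of ears of $H_1,\dots,H_T$, each taken at its own time, and let $\xi:=\sum_t|U(H_t)\setminus I_t|$.

\begin{claim}\label{cl:count}
With probability at least $1-e^{-n}$, every short chain in $G$ satisfies
\[
\gamma\xi\le2r\sigma+3n\log d/\log n .
\]
\end{claim}

\begin{proof}
The \emph{record} of a chain consists of $W$, $H_0$, the sets $X_t$ and the ears of each $H_t$. It determines all $F_t$, all candidates, all $I_t$, and $\sigma$ and $\xi$. We bound the sum of $p^{|F_T|}n^{\gamma\xi-2r\sigma}$ over all records of short chains in the complete hypergraph.

There are at most $2^n$ sets $W$, and $\sum_{H_0}p^{|H_0|}\le\sum_{j\le n}d^j\le2d^n$. We can choose $T$, the sets $X_t$ and the number of ears at each time in $n^{O(\sqrt n)}$ ways. Each frame has at most $n^{2r}$ choices, which the factor $n^{-2r\sigma}$ cancels.

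It remains to choose the inner vertices, for $t=1,\dots,T$ in turn. At time $t$ we already know $F_{t-1}$, the candidates and $I_t$. The frames prescribe $u_t\le2k$ inner positions. Choose which positions receive vertices of $I_t$, and fill each of them in at most $n$ ways. This determines $U(H_t)\cap I_t$, and hence $U(H_t)$. Every other position now has at most $2k$ choices, and adds one to $\xi$. There are at least $u_t$ new edges, so time $t$ contributes a factor of at most
\[
(pn+2kp\,n^\gamma)^{u_t}=(3d)^{u_t}.
\]
As $\sum_tu_t\le n$, the whole sum is at most $2^{n+1}n^{O(\sqrt n)}(3d^2)^n\le e^{-n}d^{3n}$. By Markov's inequality, with probability at least $1-e^{-n}$ every record with $F_T\subset G$ has $n^{\gamma\xi-2r\sigma}\le d^{3n}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:chain}}
Assume the conclusions of Lemma~\ref{lem:sparse} and Claim~\ref{cl:count}. Note that $\log d/\log n\le2/\ell$.

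\begin{claim}\label{cl:boot}
There is $B=B(r,\gamma)$ such that every short chain in $G$ with $|I|\le1/(20rp)$ satisfies
\begin{equation}\label{eq:goal}
|W|\le Bn/\ell,\qquad\rho\le Bn/\ell^2\qquad\text{and}\qquad|F_T\setminus H_0|\le n/2 .
\end{equation}
\end{claim}

\begin{proof}
The hypergraph $F_T$ is built from the cyclic hypergraph $H_0$ by adding ears. So it is connected and cyclic, and each ear raises $\beta$ by at least one. It has at most $2n$ edges and maximum degree at most $r(T+1)\le n^{2/3}$. Lemma~\ref{lem:sparse}, applied to $F_T$ and the empty vertex set, gives $\sigma\le\beta(F_T)=O(n/\ell)$. Claim~\ref{cl:count} then gives $\xi=O(n/\ell)$.

Each vertex of $W$ lies in a frame, lies in $I$, or is counted by $\xi$. Since $|I|\le1/p=o(n/\ell)$, we get $|W|\le2r\sigma+|I|+\xi=O(n/\ell)$. At most $r|W|$ edges of $H_0$ meet $W$, and in each ear all but at most $2r$ edges consist of inner vertices. Hence
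\[
\out_I(E^*)\le r|W|+2r\sigma+r\xi=O(n/\ell).
\]
Now Lemma~\ref{lem:sparse}, applied to $E^*$ and $I$, gives $\rho=O(n/\ell^2)$ and $|E^*|=O(n\log d/\ell)=o(n)$.

An ear of $H_t$ with at least $r$ edges has an inner vertex. It therefore lies in $E^*$, by Lemma~\ref{lem:parity} applied to the even subset $\widehat H_t\sd\widehat H_0$ of $\Inc(E)$. So $|F_T\setminus H_0|\le|E^*|+r\sigma=o(n)$.
\end{proof}

Set $c:=1/(120rB)$. We prove~\eqref{eq:goal} for all chains in $G$ by induction on $T$. For $T=0$ there is nothing to prove. Suppose that~\eqref{eq:goal} holds for $H_0,\dots,H_{T-1}$. Then $H_0,\dots,H_T$ is short. Appending $H_T$ adds at most $2rk$ vertices to $W$. So it adds to $E$ at most $2k$ new edges and at most $2r^2k$ edges of $H_0$. An added edge merges at most $r$ components, and those which were not cyclic have $\beta\le r^2$. Thus each added edge raises $\rho$ by at most $r^3+r$, and the longer chain has $\rho\le Bn/\ell^2+O(k)\le2Bn/\ell^2$. By Claim~\ref{cl:dim},
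\[
|I|\le\frac{6Bn}{\ell^2}=\frac1{20rp}.
\]
Claim~\ref{cl:boot} completes the induction. \qed

\section{Conclusion}

Tight Hamilton cycles in $\Gr$ can be found in deterministic time $O(n^r)$ once $p\ge C\ell^2/n$. Absorption by small modifications cannot work at densities lower by more than a constant factor, and there stable and low-degree algorithms fail too, although the cycles exist down to $(e+o(1))/n$.

Two questions remain. First, we have not shown that our algorithm is stable. So while Theorem~\ref{thm:absorb} is sharp up to the constants, we do not know whether the range in Theorem~\ref{thm:hard} is. Is there a stable algorithm for $p\ge C\ell^2/n$?

Second, we conjecture that no polynomial time algorithm finds a tight Hamilton cycle a.a.s.\ when $p=o(\ell^2/n)$. Theorems~\ref{thm:absorb} and~\ref{thm:hard} are only evidence for this, since obstructions of overlap gap type also occur in some easy problems, as Li and Schramm~\cite{LS} showed for shortest paths.

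\end{document}
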